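\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cI{\mathcal{I}}

\begin{document}
\title[Break-up of viscous slender jets]{Break-up of viscous slender jets: prescribed singular sets, collapsing filaments and non-universal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article examines how smooth solutions of the Eggers--Dupont slender jet equations, with inertia, viscosity and leading order surface tension, can break. Break-up is expected to be universal: it should take place at isolated points, with a minimal radius proportional to the remaining time $T-t$. We prove that smooth solutions need not obey either part of this law. Every nonempty proper closed subset of the circle is the break-up set of a $C^\infty$ solution. A filament of positive length can collapse uniformly in finite time. The minimal radius can vanish like $(T-t)^q$ for any $1<q\le 2$, whereas $q<1$ is impossible. The examples come from one theorem, which prescribes the whole shape of the jet at the break-up time.
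\end{abstract}

\maketitle

\section{Introduction, background and description of the results}

Our purpose is to find out in which ways a thread of viscous liquid can break, within the slender jet model of Eggers and Dupont \cite{ED,E93}:
\begin{equation}\label{jet}
h_t+uh_x=-\frac12hu_x,\qquad
u_t+uu_x+\gamma\Big(\frac1h\Big)_x=3\nu\,\frac{(h^2u_x)_x}{h^2},\qquad \nu,\gamma>0.
\end{equation}
Here $h>0$ is the radius of the thread, $u$ is its axial velocity and $x\in\R/L\Z$. We say that a solution which is smooth for $t<T$ \emph{breaks on the set $K\neq\emptyset$} at time $T$ if $h(t)$ converges uniformly, as $t\to T^-$, to a function whose zero set is $K$. Such a set is closed. It is not the whole circle, because the volume $\int h^2\,dx$ is conserved.

According to the accepted description of drop formation, the last stage of the motion forgets the initial data. The thread breaks at isolated points. Near them inertia, viscosity and capillarity are in balance, and $\min h$ is proportional to $T-t$. The problem that we address is whether this universal behavior is forced on every smooth solution that breaks and, if it is not, which sets $K$ can occur.

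We show that it is not forced, and we determine the possible sets. Theorem \ref{main} states that any profile that vanishes flatly enough is, after multiplication by a small constant, the shape at break-up of a $C^\infty$ solution. For all values of $\nu$, $\gamma$ and $L$ this has three consequences.
\begin{itemize}
\item The break-up sets are exactly the nonempty proper closed subsets of the circle (Corollary \ref{sets}). For instance, infinitely many drops can detach at the same instant.
\item A filament of fixed length can collapse uniformly, with a radius comparable to $(T-t)^2$ all along it (Corollary \ref{filament}).
\item Every law $\min h\approx(T-t)^q$ with $1<q\le2$ occurs, and none with $0<q<1$ does (Corollary \ref{rates}).
\end{itemize}
No external force is used. The solutions tend to a cylinder at rest as $t\to-\infty$, so each behavior is reached from arbitrarily small smooth perturbations of a cylinder. We do not claim that these solutions are generic.

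The universal law goes back to the similarity solution computed in \cite{E93}. A countable family of profiles with the same exponents was found numerically in \cite{BLS}; see \cite{DZSE} for their stability and \cite{E97,EF} for reviews. On the rigorous side, it is proved in \cite{CDNP} that solutions of \eqref{jet} stay smooth as long as $h$ stays away from zero. Break-up without inertia is treated in \cite{Pap,Ren}. Without viscosity the system is elliptic, and a variety of singularity mechanisms for it are described in \cite{FV1,FV2}. These are the earlier works closest to ours, since our solutions are driven by inertia and capillarity. The uniform collapse of a filament was considered in \cite{CCFF} and excluded in a three-dimensional Navier--Stokes setting; that theorem does not concern \eqref{jet}. We know of no earlier solution of \eqref{jet} with $\nu>0$ that breaks on a prescribed closed set or at a prescribed superlinear rate.

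Our starting point is the method used in \cite{CCCSS}, following \cite{CCM}, for the singularities of flux-saturated diffusions. One passes to the inverse distribution function of the density. In the resulting dual problem the singular points do not move, so the datum can be regularized and controlled by barriers and by local estimates of Bernstein type. For a jet the density is $h^2$. The break-up set becomes a fixed set of labels, and an entire collapsing filament becomes a single label. We add two ingredients to this scheme. The first is a differential Harnack inequality for the inviscid dual problem, which holds whatever the final shape is. The second is that the viscous dual problem admits sub- and super-solutions if the radius is prescribed at the final time and the tension at the initial time. Constructing a singular solution backwards from its singularity is a familiar strategy for dispersive equations \cite{Merle,CMZ}. Here only one of the two unknowns can be solved for backwards.

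Let us recall where the model comes from, and normalize it. For a liquid of unit density, a cross section has area $\pi h^2$ and transmits the axial force $\pi(\gamma h+3\nu h^2u_x)$. The balances of volume and momentum are
$$
(h^2)_t+(h^2u)_x=0,\qquad (h^2u)_t+(h^2u^2)_x=(\gamma h+3\nu h^2u_x)_x,
$$
which is \eqref{jet}. Given $\varepsilon>0$, we measure $h$ in units of $\varepsilon$, $t$ in units of $(\varepsilon/\gamma)^{1/2}$ and $u$ in units of $(\gamma/\varepsilon)^{1/2}$, leaving $x$ unchanged. This gives
\begin{equation}\label{jetd}
h_t+uh_x=-\frac12hu_x,\quad
u_t+uu_x+\Big(\frac1h\Big)_x=\delta\,\frac{(h^2u_x)_x}{h^2},\quad
\delta=3\nu\sqrt{\frac\varepsilon\gamma}.
\end{equation}
Thus a thin thread corresponds to a small $\delta$. We work with \eqref{jetd} and place the break-up at $T=0$.

The classical linear estimates that we use are stated in an Appendix, Section \ref{app}, which can be consulted when needed. Section \ref{dual} sets up the dual problem and the class of final shapes. Section \ref{inviscid} deals with the inviscid problem, and Section \ref{barriers} turns its solution into barriers for the viscous one. In Section \ref{positive} we solve the viscous problem for positive final shapes, with estimates that do not depend on their minimum. Section \ref{general} passes to shapes with zeros and proves the results announced above.

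\section{The dual problem in the mass variable}\label{dual}

Let $(h,u)$ be a smooth solution of \eqref{jetd} and let $M=\int_0^Lh^2\,dx$. We define the inverse distribution function $X(t,m)$ by
$$
X_t=u(t,X),\qquad \int_{X(t,0)}^{X(t,m)}h^2(t,x)\,dx=m .
$$
We keep the letters $h,u$ for the radius and the velocity as functions of $t$ and $m\in\T:=\R/M\Z$. The dual unknown $v:=X_m=h^{-2}$ satisfies
\begin{equation}\label{lag}
v_t=u_m,\qquad u_t=\sigma_m,\qquad \sigma:=h+\delta h^4u_m=h-\delta(h^2)_t,\qquad\int_\T v\,dm=L .
\end{equation}
The function $\sigma$ is the tension. The integral of $v$ over a set of labels is the length that they occupy. The energy balance reads
\begin{equation}\label{energy}
\frac d{dt}\int_\T\Big(\frac{u^2}2+\frac2h\Big)dm=-\delta\int_\T h^4u_m^2\,dm .
\end{equation}
Let $\tau:=-t$ be the time left until break-up. Eliminating $u$ from \eqref{lag} we get the dual equation
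\begin{equation}\label{N}
\cN[h]:=(h^{-2})_{\tau\tau}-\big(h+\delta(h^2)_\tau\big)_{mm}=0 .
\end{equation}

\begin{lemma}\label{identity}
Let $h>0$ be any smooth function, let $\sigma=h+\delta(h^2)_\tau$, and set $\Gamma(z)=\frac12(z-1)(4z-3)$. Then
$$
\delta h^4\cN[h]=-\sigma_\tau-\delta h^4\sigma_{mm}+\delta^{-1}\Gamma(\sigma/h).
$$
\end{lemma}
\begin{proof}
With $z=\sigma/h$ we have $\delta(h^{-2})_\tau=h^{-3}-\sigma h^{-4}$ and $h_\tau=(z-1)/(2\delta)$. One more derivative gives $\delta h^4(h^{-2})_{\tau\tau}=-\sigma_\tau+(4z-3)h_\tau$.
\end{proof}

Hence \eqref{N} is equivalent to the system
\begin{align}
\delta(h^2)_\tau&=\sigma-h,\label{ode}\\
\sigma_t&=\delta h^4\sigma_{mm}-\delta^{-1}\Gamma(\sigma/h).\label{par}
\end{align}
Equation \eqref{par} is the Lagrangian form of the equation for the active potential in \cite{CDNP}. We will solve it in the direction of increasing $t$, and \eqref{ode} in the direction of increasing $\tau$.

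The dual formulation gives at once a restriction on all solutions. The proof uses the effective velocity of Bresch and Desjardins \cite{BD}.

\begin{proposition}\label{criterion}
Let $(h,u)$ be a smooth solution of \eqref{jetd} for $t_0\le t<0$, with any $\delta>0$, and let $h_{\min}(t)=\min h(t,\cdot)$. If $\inf_th_{\min}(t)=0$, then $\int_{t_0}^0h_{\min}(t)^{-1}dt=\infty$.
\end{proposition}
\begin{proof}
Set $\tilde u=u+\delta(h^2)_m$. By \eqref{lag},
$$
\tilde u_t=h_m=\frac{\tilde u-u}{2\delta h},\qquad u_t=\delta(h^4u_m)_m+\frac{\tilde u-u}{2\delta h}.
$$
Suppose that the integral is finite. The maximum principle and Gronwall's lemma then bound $u$ and $\tilde u$, so that $|(h^2)_m|\le C$. Consequently $L\ge\int_0^M(h_{\min}^2+Cm)^{-1}dm$, and this keeps $h_{\min}$ away from zero.
\end{proof}

\subsection{Admissible final shapes}

\begin{definition}\label{adm}
Let $h_*\ge0$ be continuous on $\R/L\Z$, with a zero set $K$ that is neither empty nor the whole circle. We say that $h_*$ is admissible with exponent $p$ if it is smooth outside $K$, where
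\begin{equation}\label{symbol}
|h_*^{(k)}|\le C_k\,h_*^{1-k/p}\qquad\text{for every }k\ge1,
\end{equation}
and if one of the following conditions holds:
\begin{enumerate}
\item[(I)] $p\ge8$. In this case we set $\alpha=0$.
\item[(II)] $p>2$ and $|\{h_*<\lambda\}|\le C\lambda^{1/p}$ for all $\lambda>0$. In this case we set $\alpha=1/p$.
\end{enumerate}
\end{definition}

If $g\ge0$ is smooth, has a zero and is not identically zero, then $g^8$ falls under case (I). The function $|\sin(\pi x/L)|^p$ falls under case (II) for each $p>2$. In both cases $|\{h_*<\lambda\}|\le C\lambda^\alpha$. We will use the exponents
$$
b=2+\frac1p,\quad q=\frac{2p}{p+2},\quad q_0=\frac2{1+2\alpha},\quad
\beta=\frac{5+2\alpha}{4+2\alpha},\quad\theta=\frac{2+2\alpha}3,\quad\kappa=\frac1\theta-1 .
$$
They satisfy
\begin{equation}\label{exp}
b<\frac52,\qquad\frac1q=b-\frac32\le\theta<1,\qquad b\beta-2\le\theta,\qquad\kappa+\frac\alpha\theta=\frac12 .
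\end{equation}
Indeed, in case (I) we have $\theta=2/3$, $1/q\le5/8$ and $b\beta-2\le21/32$. In case (II) we have $1/q=b\beta-2=1/2+\alpha$ with $\alpha<1/2$.

We fix an admissible $h_*$ and regularize it. Let $\chi$ be smooth, with $\chi=1$ on $[0,1/2]$, $\chi(\lambda)=\lambda$ for $\lambda\ge2$, and $\chi(\lambda)\ge\lambda$ everywhere. The functions $h_n:=\chi(nh_*)/n$ are smooth and positive, and they tend uniformly to $h_*$. Each $h_n$ is constant where $h_*\le1/(2n)$ and comparable to $h_*$ elsewhere. By the chain rule it satisfies \eqref{symbol}, with constants independent of $n$.

In Sections \ref{inviscid}--\ref{positive} we work with one $h_n$ and omit the index. Thus $M=\int_0^Lh_n^2\,dx$, $R=(M/L)^{1/2}$, and $H:\T\to(0,\infty)$ is defined by
$$
H\Big(\int_0^xh_n^2\Big)=h_n(x).
$$
\emph{The constants implied by $\lesssim$ and $\approx$ never depend on $n$.} In Sections \ref{inviscid} and \ref{barriers} they do not depend on $\delta$ either. We have $M\approx1$ and $H\lesssim1$. Since $\partial_m=h_n^{-2}\partial_x$ and $h_n\ge h_*$,
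\begin{equation}\label{H}
|H^{(k)}|\lesssim H^{1-kb},\qquad|(H^b)'|\lesssim1,\qquad\int_{\{H<\lambda\}}H^{-2}dm\lesssim\lambda^\alpha .
\end{equation}

\section{The inviscid problem: a Harnack inequality and its consequences}\label{inviscid}

Here we study \eqref{N} with $\delta=0$. We call its solution $w$ and put $V=w^{-2}$:
\begin{equation}\label{inv}
V_{\tau\tau}=w_{mm}\quad\text{in }(0,\infty)\times\T,\qquad w(0,\cdot)=H .
\end{equation}
This is the elliptic equation $(2w^{-3}w_\tau)_\tau+w_{mm}=0$. The convexity in time used in the next proof is a standard tool for first order mean field games, see \cite{GS}.

\begin{lemma}\label{exist}
Problem \eqref{inv} has a solution $w\in C^\infty([0,\infty)\times\T)$ with $\min H\le w\le\max H$. The function $w-R$ and all its derivatives decay exponentially as $\tau\to\infty$. Moreover,
\begin{equation}\label{length}
\int_{\{w(\tau,\cdot)<\lambda\}}V(\tau,m)\,dm\lesssim\lambda^\alpha\qquad\text{for all }\tau,\lambda>0 .
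\end{equation}
\end{lemma}
\begin{proof}
We solve the equation on $(0,N)\times\T$ with $w=H$ at both ends and let $N\to\infty$, using Section \ref{appell}. The integral $\int V\,dm$ is affine in $\tau$ and bounded, so it equals $L$. Hence $V$ has mean $R^{-2}$, and $E(\tau)=\int(V-R^{-2})^2dm$ satisfies
\begin{equation}\label{Econv}
E''\ge-2\int V_mw_m\,dm=\int w^3V_m^2\,dm\ge\Big(\frac{2\pi}M\Big)^2\big(\min_m w\big)^3E .
\end{equation}
Being bounded, $E$ decays exponentially. Interior estimates for $w-R$ give the decay of all derivatives, with constants that for the moment depend on $n$.

By Lemma \ref{kato}, the function $\tau\mapsto\int(V-(2\lambda)^{-2})_+\,dm$ is convex. It is bounded, hence nonincreasing, and at $\tau=0$ it is $\lesssim\lambda^\alpha$ by \eqref{H}. Where $w<\lambda$ its integrand is at least $3V/4$. This proves \eqref{length}.
\end{proof}

The next estimate does not see the datum at all, which is what will allow arbitrary zero sets. The proof is a Bochner computation in the manner of Cheng and Yau \cite{CY}. In two dimensions it can be used to bound a gradient from below.

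\begin{proposition}\label{harnack}
For every $\tau>0$,
\begin{equation}\label{LY}
-\frac47\le\frac{\tau w_\tau}w\le4,\qquad\tau\,|(w^{3/2})_m|\le9 .
\end{equation}
\end{proposition}
\begin{proof}
\noindent{\em Step 1. A conformal structure.}
Let $r=w^{-1/2}$ and consider the metric $g=d\tau^2+2r^6dm^2$. Its Laplacian is
$$
\Delta\zeta=r^{-3}(r^3\zeta_\tau)_\tau+\tfrac12r^{-3}(r^{-3}\zeta_m)_m .
$$
Thus $\Delta r=\frac14r^{-3}(V_{\tau\tau}-w_{mm})=0$ and $\Delta\tau=3r_\tau/r$. Put $P=|\nabla\log r|_g^2$. For $s\ge0$, the function $\varphi=(\tau-s)r^{-3/2}$ then satisfies $\Delta\varphi=\frac{15}4P\varphi$.

Locally $r$ is the imaginary part of a holomorphic function. On $\{P>0\}$, the metric $\tilde g=Pg$ is the pull-back of the Poincar\'e metric of the upper half plane by this function, so it has curvature $-1$. On $\{P>0,\ \tau>s\}$ we set $\phi=\log\varphi$ and $W=|\tilde\nabla\phi|^2_{\tilde g}=|\nabla\phi|_g^2/P$. Since $\tilde\Delta=P^{-1}\Delta$, we have
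$$
\tilde\Delta\phi=\tfrac{15}4-W .
$$

\noindent{\em Step 2. $W$ has no local minimum with value $4$.}
At such a point $\tilde\nabla W=0$, so the nonzero vector $\tilde\nabla\phi$ lies in the kernel of the Hessian of $\phi$. The dimension being two, $|\tilde\nabla^2\phi|^2=(\tilde\Delta\phi)^2$ there. Bochner's formula gives the contradiction
$$
0\le\tfrac12\tilde\Delta W=|\tilde\nabla^2\phi|^2-\tilde\nabla\phi\cdot\tilde\nabla W-W=\tfrac1{16}-4 .
$$

\noindent{\em Step 3. Sliding the origin of time.}
For $\tau\ge s$ define
$$
Q_s=\tfrac74(\tau-s)^2P+3(\tau-s)\frac{r_\tau}r-1 .
$$
For $\tau>s$ this equals $(\tau-s)^2(4P-|\nabla\phi|_g^2)$. We have $Q_s=-1$ at $\tau=s$. By Lemma \ref{exist}, $Q_s\to-1$ as $\tau\to\infty$, uniformly in $s\in[0,\tau]$. Therefore $\sup Q_s$ depends continuously on $s$ and is negative for large $s$.

If $\sup Q_0\ge0$, then $\sup Q_s=0$ for some $s\ge0$, and this value is attained at a point with $\tau>s$. At that point $P>0$, since $Q_s=-1$ where $P=0$. So $W\ge4$ nearby, with equality at the point, against Step 2. We conclude that
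$$
\tfrac74\tau^2P+3\tau r_\tau/r<1 .
$$
As $|r_\tau/r|\le\sqrt P$, this yields $\tau\sqrt P\le2$ and $\tau r_\tau/r\le2/7$. Finally, $w_\tau/w=-2r_\tau/r$ and $4P=w_\tau^2/w^2+ww_m^2/2$, and \eqref{LY} follows.
\end{proof}

We now combine \eqref{LY} with the control on the length occupied by a set of labels.

\begin{lemma}\label{bounds}
The following estimates hold on $[0,\infty)\times\T$:
\begin{equation}\label{wbounds}
\min\{\tau,1\}^{q_0}\lesssim w\lesssim H+\tau^q,
\end{equation}
\begin{equation}\label{layer}
V\lesssim H^{-2}+\tau H^{-b\beta}.
\end{equation}
\end{lemma}
\begin{proof}
\noindent{\em Step 1. The lower bound in \eqref{wbounds}.}
Fix $\tau>0$ and $m_0$. Put $\lambda=w(\tau,m_0)$ and $\ell=\tau\lambda^{3/2}/18$. By \eqref{LY},
\begin{equation}\label{near}
\lambda/2<w(\tau,m)<2\lambda\qquad\text{for }|m-m_0|\le\ell .
\end{equation}
Then \eqref{length} gives $\lambda^{-2}\min\{\ell,M\}\lesssim\lambda^\alpha$. So either $\tau\lesssim\lambda^{1/2+\alpha}$ or $\lambda\gtrsim1$.

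\noindent{\em Step 2. The upper bound in \eqref{wbounds}.}
We keep this notation, fix a nonzero $0\le\omega\in C_c^\infty(-1,1)$, and set
$$
\Lambda(s)=\int_\R V(s,m)\,\omega\Big(\frac{m-m_0}\ell\Big)dm .
$$
By \eqref{LY} and \eqref{near}, $\Lambda(\tau)+\tau|\Lambda'(\tau)|\lesssim\ell\lambda^{-2}$. Since $s^{4/7}w(s,m)$ is nondecreasing in $s$, equation \eqref{inv} and two integrations by parts give $|\Lambda''(s)|\lesssim\lambda\ell^{-1}(\tau/s)^{4/7}$ for $s<\tau$. Hence
$$
\Lambda(0)=\Lambda(\tau)-\tau\Lambda'(\tau)+\int_0^\tau s\Lambda''(s)\,ds\lesssim\ell\lambda^{-2}+\tau^2\lambda\ell^{-1}\lesssim\ell\lambda^{-2}.
$$
As $V(0,\cdot)=H^{-2}$, there is a point within distance $\ell$ of $m_0$ where $H\gtrsim\lambda$. The Lipschitz bound on $H^b$ now gives $\lambda^b\lesssim H(m_0)^b+\tau\lambda^{3/2}$. Since $b-3/2=1/q$, this is the claim.

\noindent{\em Step 3. Proof of \eqref{layer}.}
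This time let $\ell=cH(m_0)^b$. By \eqref{H} we can take $c$ so small that $\ell\le\min\{1,M/2\}$ and $H\ge H(m_0)/2$ for $|m-m_0|\le\ell$. Define $\tau_1\le1$ by $\tau_1^{2+3q_0}=\ell^2$. For $0\le\tau\le\tau_1$ and $|m-m_0|<\ell$ we put $\xi=\tau/\tau_1$ and
$$
\psi(\tau)=4H(m_0)^{-2}+A\tau_1^{-2q_0}(2\xi-\xi^{3/2}),\qquad
\bar w=\psi^{-1/2}\Big(1-\frac{(m-m_0)^2}{\ell^2}\Big).
$$
Let $\bar V=\bar w^{-2}$. We have $\psi''<0$ and $\psi\ge A\tau_1^{-2q_0}\xi$. If $A\ge2$, it follows that
$$
\bar V_{\tau\tau}\le\psi''=-\tfrac34A\tau_1^{-2q_0-2}\xi^{-1/2}\le-2\ell^{-2}\psi^{-1/2}=\bar w_{mm}.
$$
Clearly $V\le\bar V$ at $\tau=0$. By Step 1 the same holds at $\tau=\tau_1$ if $A$ is a large constant. Also $\bar V\to\infty$ as $|m-m_0|\to\ell$. Lemma \ref{kato}, applied to $V-\bar V$ and $\bar w-w$, shows that $\int(V-\bar V)_+\,dm$ is convex in $\tau$. It vanishes at both ends, so $V\le\bar V$. In particular
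$$
V(\tau,m_0)\lesssim H(m_0)^{-2}+\tau\,\tau_1^{-2q_0-1}\qquad\text{for }\tau\le\tau_1 .
$$
For $\tau\ge\tau_1$ this inequality follows from Step 1. It remains to note that $\tau_1^{2q_0+1}=\ell^\beta$.
\end{proof}

These bounds identify a time scale on which $w$ is regular, namely
$$
d:=\frac{\tau+w^\theta}{1+\tau+w^\theta}.
$$
Since $w\lesssim1$, we have
\begin{equation}\label{dw}
\min\{\tau,1\}\lesssim d\le1,\qquad w\lesssim d^{1/\theta}=d^{1+\kappa}.
\end{equation}
Given a positive weight $\omega$, we write $\zeta=\cO(\omega)$ if
$$
|\partial_\tau^i\partial_m^j\zeta|\lesssim\omega\,d^{-i-j}w^{-3j/2}\qquad\text{for each }i,j\ge0 .
$$
For $z_0=(\tau_0,m_0)$ we put $w_0=w(z_0)$, $d_0=d(z_0)$ and
$$
B(z_0)=\{(\tau,m):\ \tau\ge0,\ |\tau-\tau_0|<c_0d_0,\ |m-m_0|<c_0d_0w_0^{3/2}\}.
$$
By \eqref{wbounds} we can also fix $\mu>0$, independent of $n$, such that
\begin{equation}\label{mu}
16\mu^2\le(2\pi/M)^2w^3\qquad\text{for }\tau\ge1/2 .
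\end{equation}

\begin{lemma}\label{boxes}
If $c_0>0$ is a small constant, then $w\approx w_0$ and $d\approx d_0$ on every box $B(z_0)$. Moreover $w=\cO(w)$ and $d=\cO(d)$. For $\tau\ge1$ we have $w-R=\cO(e^{-\mu\tau})$.
\end{lemma}
\begin{proof}
Assume first that $\tau_0\ge H(m_0)^\theta$. Then $d_0\lesssim\tau_0$, by \eqref{wbounds}, $q\theta\ge1$ and $d\le1$. For small $c_0$ we have $|\tau-\tau_0|\le\tau_0/2$ on the box, and \eqref{LY} gives $w\approx w_0$ there.

Assume now that $\tau_0<H(m_0)^\theta$. By \eqref{wbounds}, \eqref{layer} and \eqref{exp}, we have $w\approx H$ wherever $\tau\lesssim H^\theta$. Thus $w_0\approx H(m_0)$, $d_0\approx H(m_0)^\theta$ and $d_0w_0^{3/2}\lesssim H(m_0)^b$. For small $c_0$, \eqref{H} gives $H\approx H(m_0)$ on the box, and again $w\approx w_0$. In both cases $d\approx d_0$ follows.

Equation \eqref{inv} is unchanged if we measure $w$, $\tau$ and $m$ in units of $w_0$, $d_0$ and $d_0w_0^{3/2}$. In these units the box has fixed size and the equation is uniformly elliptic. The box can meet $\{\tau=0\}$ only in the second case, and then all derivatives of the rescaled datum are bounded, by \eqref{H}. Section \ref{appell} gives $w=\cO(w)$, and the chain rule gives $d=\cO(d)$.

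Finally, \eqref{Econv} and \eqref{mu} imply $E\lesssim e^{-4\mu\tau}$ for $\tau\ge1/2$. Interior estimates for $w-R$ prove the last statement.
\end{proof}

\section{Sub- and super-solutions: viscosity as a small relative correction}\label{barriers}

By Lemma \ref{boxes} and \eqref{dw}, the viscous term in $\cN[w]$ is bounded by a multiple of $\delta f$, where
$$
f:=Vd^{\kappa-2}e^{-\mu\tau}=\cO(f).
$$
We will absorb it with a solution of the linearization of \eqref{inv} with source $f$. This solution has to be small compared with $V$ at every point, however irregular the set $K$ is. We achieve this by estimating its primitive in $m$, which is a perturbation of the inverse distribution function. Let $a:=w^3/2$.

\begin{lemma}\label{corrector}
There is a smooth function $y\ge0$ on $[0,\infty)\times\T$ such that
\begin{equation}\label{yeq}
y_{\tau\tau}+(ay)_{mm}=-f,\qquad y(0,\cdot)=0,\qquad y=\cO(Vd^{\kappa/2}).
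\end{equation}
For $\tau\ge2$ it satisfies $y-y_\infty=\cO(e^{-\mu\tau})$, where $y_\infty$ is a positive constant.
\end{lemma}
\begin{proof}
\noindent{\em Step 1. The total source.}
Let $F(\tau)=\int_\T f\,dm$. By \eqref{dw} and \eqref{length}, the integral of $V(\tau,\cdot)$ over $\{d\le\varrho\}$ is $\lesssim\varrho^{\alpha/\theta}$. By \eqref{exp}, the set $\{\varrho/2<d\le\varrho\}$ therefore contributes at most a multiple of $\varrho^{-3/2}e^{-\mu\tau}$ to $F$. Summing over dyadic $\varrho\gtrsim\min\{\tau,1\}$ we get
$$
F(\tau)\lesssim F_0(\tau):=(1+\tau^{-3/2})e^{-\mu\tau}.
$$
For a function $\zeta(\tau)$ we write $\cI\zeta(\tau)=\int_0^\infty\min\{\tau,s\}\zeta(s)\,ds$. Then $(\cI\zeta)''=-\zeta$, $\cI\zeta(0)=0$ and
$$
\cI F_0\lesssim\min\{\tau,1\}^{1/2}\lesssim d^{1/2}.
$$

\noindent{\em Step 2. The primitive.}
Let $G(\tau,\cdot)$ be the function on $\T$ with zero mean and $G_m=f-F/M$. Then $|G|\lesssim F_0$. Consider the problem
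\begin{equation}\label{Yeq}
Y_{\tau\tau}+(aY_m)_m=-G-a_m\,\cI F/M,\qquad Y(0,\cdot)=0 .
\end{equation}
Lemma \ref{boxes} and \eqref{dw} give $|a_m|\lesssim e^{-\mu\tau}$, so the right-hand side is bounded by $CF_0$. Hence $\pm C\,\cI F_0$ are barriers. We solve on $(0,N)\times\T$ with zero boundary values and let $N\to\infty$. This produces a smooth solution with $|Y|\lesssim d^{1/2}$. The function
$$
y:=Y_m+\cI F/M
$$
satisfies the equation and the boundary condition in \eqref{yeq}.

\noindent{\em Step 3. Pointwise bounds.}
On a box $B(z_0)$ we set
$$
U=Y+(m-m_0)\,\cI F/M-\cI[G(\cdot,m_0)].
$$
Then $U_m=y$, $|U|\lesssim d_0^{1/2}$, $U=0$ at $\tau=0$, and
$$
U_{\tau\tau}+(aU_m)_m=-\int_{m_0}^mf(\tau,m')\,dm'=\cO(d\,w^{3/2}f).
$$
We rescale as in Lemma \ref{boxes} and use Section \ref{appell}. This gives $U=\cO(d^{1/2}+d^3w^{3/2}f)$ at $z_0$. Therefore
$$
y=\cO\big(V(w/d)^{1/2}+Vd^\kappa\big),
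$$
and \eqref{dw} yields the bound in \eqref{yeq}.

\noindent{\em Step 4. Sign and behavior at infinity.}
By Lemma \ref{kato}, applied to $-y$ and $-ay$, the integral $\int(-y)_+\,dm$ is convex in $\tau$. It is bounded and vanishes at $\tau=0$, so $y\ge0$.

The right-hand side of \eqref{Yeq} has zero mean. Hence the mean of $Y$ is affine and bounded, and so it is zero. For $\tau\ge1$ that right-hand side is $\cO(e^{-\mu\tau})$. By \eqref{mu} and the inequalities of Poincar\'e and Young, $E_1=\int Y^2dm$ satisfies
$$
E_1''\ge8\mu^2E_1-Ce^{-2\mu\tau}\qquad\text{for }\tau\ge1 .
$$
As $E_1\lesssim1$, comparison with a multiple of $e^{-2\mu\tau}$ gives $E_1\lesssim e^{-2\mu\tau}$. Interior estimates yield $Y=\cO(e^{-\mu\tau})$ for $\tau\ge2$. The last assertion follows, with $y_\infty=M^{-1}\int_0^\infty sF(s)\,ds$.
\end{proof}

\begin{proposition}\label{subsuper}
There are $A,\delta_0>0$, independent of $n$, such that for $0<\delta\le\delta_0$ the functions
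$$
h^\pm=(V\mp A\delta y)^{-1/2},\qquad\sigma^\pm=h^\pm+\delta\big((h^\pm)^2\big)_\tau
$$
have the following properties:
\begin{enumerate}
\item They all lie between $w/2$ and $2w$. Moreover $h^-\le h^+$, $h^\pm(0,\cdot)=H$, and $\sigma^-\le\sigma^+$ for all large $\tau$.
\item For every function $\tilde h$ with $h^-\le\tilde h\le h^+$,
\begin{equation}\label{frozen}
\pm\Big(\sigma^\pm_t-\delta\tilde h^4\sigma^\pm_{mm}+\delta^{-1}\Gamma(\sigma^\pm/\tilde h)\Big)\ge0 .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\xi=\pm A\delta y/V$, so that $\xi=A\delta\,\cO(d^{\kappa/2})$. We assume that $A\delta\le1$ is small enough to have $|\xi|\le1/2$. Then $h^\pm=\cO(w)$, with constants independent of $A$, and
$$
h^\pm=w(1-\xi)^{-1/2}=w\pm A\delta\,ay+w\,\xi^2\Theta(\xi)
$$
for a fixed smooth function $\Theta$. By \eqref{inv} and \eqref{yeq},
$$
\cN[h^\pm]=\pm A\delta f-\big(w\,\xi^2\Theta(\xi)\big)_{mm}-\delta\big((h^\pm)^2\big)_{\tau mm}.
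$$
For $\tau\le2$, the second term is at most a multiple of $A^2\delta^2Vd^{\kappa-2}$ in absolute value. The third is at most a multiple of $\delta Vd^{-2}(w/d)\lesssim\delta Vd^{\kappa-2}$. For $\tau\ge2$, every term in their expansions contains a derivative of $w$ or of $y$. There they are bounded by multiples of $A^2\delta^2e^{-\mu\tau}$ and $\delta e^{-\mu\tau}$. Altogether,
$$
\pm\cN[h^\pm]\ge\delta f\,(A-CA^2\delta-C).
$$
We fix $A=C+1$ and take $\delta_0$ so small that the right-hand side is nonnegative.

Since $w\lesssim d$, we have $h^\pm-w=\delta\,\cO(w)$ and $\sigma^\pm-w=\delta\,\cO(w)$. This gives the bounds in (1). The other claims in (1) follow from Lemma \ref{corrector}; in particular $\sigma^+-\sigma^-$ tends to a positive constant as $\tau\to\infty$.

By Lemma \ref{identity}, \eqref{frozen} holds when $\tilde h=h^\pm$. So it suffices to check that, at each point,
$$
\Phi(k)=\delta k^4\sigma^\pm_{mm}-\delta^{-1}\Gamma(\sigma^\pm/k)
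$$
is increasing for $k\in[h^-,h^+]$. With $z=\sigma^\pm/k$ we have
$$
\delta k\,\Phi'(k)=4\delta^2k^4\sigma^\pm_{mm}+z\Gamma'(z).
$$
Here $k^4|\sigma^\pm_{mm}|\lesssim w^2/d^2\lesssim1$, $|z-1|\lesssim\delta$ and $\Gamma'(1)=1/2$. Hence $\Phi'>0$ if $\delta_0$ is small.
\end{proof}

\section{Smoothing backwards in time: the case of a positive final shape}\label{positive}

From now on $\delta\in(0,\delta_0]$ is fixed, and constants may depend on it. Equation \eqref{ode} gains no derivatives. It does, however, damp them at a rate of order $1/h$. Since $w$ is much smaller than $d$ where the thread is thin, this damping beats the rate at which the scales change.

\begin{theorem}\label{viscous}
System \eqref{ode}--\eqref{par} has a smooth solution on $[0,\infty)\times\T$ with $h=H$ at $\tau=0$, such that $h$ and $\sigma$ lie between $w/2$ and $2w$ and
\begin{equation}\label{der}
|\partial_m^kh|+|\partial_m^k\sigma|\lesssim w^{1-5k/2}\qquad\text{for each }k\ge0 .
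\end{equation}
\end{theorem}
\begin{proof}
\noindent{\em Step 1. Existence on a finite interval.}
Let $N$ be so large that $\sigma^-\le\sigma^+$ at $\tau=N$. Put $\Omega=[0,N]\times\T$ and
$$
\mathcal K=\{\tilde h\in C^{1/8}(\Omega):\ h^-\le\tilde h\le h^+\}.
$$
Given $\tilde h\in\mathcal K$, we solve
$$
\sigma_t=\delta\tilde h^4\sigma_{mm}-\delta^{-1}\Gamma(\sigma/\tilde h),\qquad\sigma=\sigma^-\ \text{ at }t=-N .
$$
By \eqref{frozen} and the comparison principle, the classical solution satisfies $\sigma^-\le\sigma\le\sigma^+$, so it exists up to $t=0$. Multiplying the equation by $\sigma_{mm}$ we bound $\sigma_m$ in $L^\infty_tL^2_m$, and $\sigma_{mm}$ and $\sigma_t$ in $L^2(\Omega)$. Hence $\sigma$ is bounded in $C^{1/4}(\Omega)$. These bounds depend on $n$ and $N$, but not on $\tilde h$.

With this $\sigma$ we solve \eqref{ode} for each $m$, starting from $h=H$ at $\tau=0$. The functions $h^\pm$ solve the same problem with $\sigma^\pm$ in place of $\sigma$. Thus $h^-\le h\le h^+$, and by Gronwall's lemma $h$ is bounded in $C^{1/4}(\Omega)$.

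The map $\tilde h\mapsto h$ sends the closed convex set $\mathcal K$ into a precompact subset of itself. It is continuous, by Schauder's estimates and uniqueness for the two problems. Schauder's theorem gives a fixed point, which solves \eqref{ode}--\eqref{par}. The fixed point is smooth on $\Omega$. Indeed, \eqref{par} gives $\sigma$ two more derivatives than $h$ in the parabolic H\"older scale, and \eqref{ode} transfers them to $h$.

We now prove by induction on $k$ that \eqref{der} holds for $\tau\le N-k$, uniformly in $N$. The case $k=0$ is known. Assume the estimate up to order $k$, and let $j=k+1$.

\noindent{\em Step 2. One more derivative of the tension.}
Let $\tau_0\le N-j$. Since $w\lesssim d$, for a small constant $\varrho$ the rectangle
$$
\tau_0\le\tau\le\tau_0+\varrho w_0,\qquad|m-m_0|\le\varrho w_0^{5/2}
$$
is contained in $B(z_0)\cap\{\tau\le N-k\}$. Equation \eqref{par} is unchanged if we measure $h$, $\sigma$ and $t$ in units of $w_0$, and $m$ in units of $w_0^{5/2}$. In these units $h\approx1$, and the $m$-derivatives of $h$ and $\sigma$ up to order $k$ are bounded on the rectangle. Differentiating \eqref{par} $k$ times, we find that $\zeta=\partial_m^k\sigma$ satisfies
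$$
|\zeta_t-\delta h^4\zeta_{mm}|\lesssim1+|\zeta_m| .
$$
Theorem \ref{kruzhkov} bounds $\zeta_m$ at $z_0$. In the original units this says that $|\partial_m^j\sigma|\lesssim w^{1-5j/2}$.

\noindent{\em Step 3. One more derivative of the radius.}
By Leibniz' rule and the induction hypothesis,
\begin{equation}\label{leibniz}
\Big|\partial_m^jh-\frac{\partial_m^j(h^2)}{2h}\Big|\lesssim w^{1-5j/2}.
\end{equation}
Set $\Pi=w^{5j/2-2}\partial_m^j(h^2)$. We differentiate \eqref{ode} $j$ times and use Step 2 and \eqref{leibniz}. For $\tau\le N-j$ this gives
$$
|\delta\,\Pi_\tau+D\,\Pi|\lesssim\frac1w,\qquad D:=\frac1{2h}-\delta\Big(\frac{5j}2-2\Big)\frac{w_\tau}w .
$$
By Lemma \ref{boxes} and \eqref{dw}, $|w_\tau|/w\lesssim w^{-\theta}e^{-\mu\tau}$. Since $\theta<1$ and $h\le2w$, Young's inequality gives
$$
D\ge\frac1{8w}-C_je^{-\mu\tau}.
$$
No further smallness of $\delta$ is needed here, whatever the value of $j$. At $\tau=0$ we have $|\Pi|\lesssim H^{j(5/2-b)}\lesssim1$, by \eqref{H} and \eqref{exp}. As $e^{-\mu\tau}$ is integrable, we obtain
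$$
|\Pi(\tau,m)|\lesssim1+\int_0^\tau\frac1{w(s,m)}\exp\Big(-\int_s^\tau\frac{ds'}{8\delta\,w(s',m)}\Big)ds\le1+8\delta .
$$
Together with \eqref{leibniz}, this completes the induction.

\noindent{\em Step 4. Conclusion.}
The equations express time derivatives through $m$-derivatives, and $w\ge\min H>0$. So all derivatives are locally bounded uniformly in $N$, and we let $N\to\infty$ along a subsequence.
\end{proof}

Let us translate this result to the original variables.

\begin{corollary}\label{euler}
System \eqref{jetd} has a smooth solution for $t\le0$ with $h(0,\cdot)=h_n$ and $\int h^2u\,dx=0$, whose dual radius is the one given by Theorem \ref{viscous}. Uniformly in $n$, it satisfies:
\begin{enumerate}
\item For each $\tau_0>0$, the functions $h$, $1/h$, $u$ and all their derivatives are bounded on $\{t\le-\tau_0\}$.
\item $|h_{xx}|\lesssim1$ for $t\le0$.
\item $|h(t,x)-h_n(x)|\lesssim|t|^{1/4}$ for $-1\le t\le0$.
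\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{identity}, $v=h^{-2}$ solves $v_{tt}=\sigma_{mm}$. So $\int v\,dm$ is affine and bounded, hence equal to $L$. We can therefore define $u$ on $\T$ by $u_m=v_t$ and $\int u\,dm=0$. The function $u_t-\sigma_m$ is independent of $m$ and has zero mean, so \eqref{lag} holds. Let $X(0,\cdot)$ be the inverse of $x\mapsto\int_0^xh_n^2$, and let $X_t=u$. Then $X_m=v>0$ and $X(t,m+M)=X(t,m)+L$. The change of variable $x=X(t,m)$ yields a solution of \eqref{jetd}.

Statement (1) follows from \eqref{der} and \eqref{wbounds}. Statement (2) follows from \eqref{der}, because $h_{xx}=h^4h_{mm}+2h^3h_m^2$.

To prove (3), let $\tau=-t\le1$. By \eqref{energy} and (1) the kinetic energy is bounded on $[-1,0]$, so
$$
\|X(t,\cdot)-X(0,\cdot)\|_{L^2(\T)}\lesssim\tau .
$$
Suppose that $x=X(t,m_1)=X(0,m_2)$. Since $X_m\gtrsim1$, we have $|X(t,m)-X(0,m)|\gtrsim|m_1-m_2|$ for all $m$ between $m_1$ and $m_2$. It follows that $|m_1-m_2|\lesssim\tau^{2/3}$. As $H^b$ is Lipschitz,
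$$
|H(m_1)-h_n(x)|=|H(m_1)-H(m_2)|\lesssim\tau^{2/(3b)}\le\tau^{1/4}.
$$
On the other hand, \eqref{ode} gives $|h_\tau|=|\sigma/h-1|/(2\delta)\lesssim1$ at fixed $m$, that is,
\begin{equation}\label{hH}
|h-H|\lesssim\tau\qquad\text{along each particle}.
\end{equation}
The last two estimates prove (3).
\end{proof}

\section{Break-up with a prescribed shape: sets, filaments and rates}\label{general}

We can now remove the regularization and return to the physical parameters.

\begin{theorem}\label{main}
Let $\nu,\gamma,L>0$ and let $h_*$ be admissible with exponent $p$, in the sense of Definition \ref{adm}. There is $\varepsilon_0>0$ such that, for every $0<\varepsilon\le\varepsilon_0$, system \eqref{jet} has a solution $(h,u)\in C^\infty((-\infty,0)\times\R/L\Z)$ with $h>0$ and the following properties:
\begin{enumerate}
\item $h(t)\to\varepsilon h_*$ uniformly as $t\to0^-$, and $h_{xx}$ stays bounded.
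\item $(h(t),u(t))\to(\varepsilon R_*,0)$ in $C^k$ for every $k$ as $t\to-\infty$, where $R_*^2=L^{-1}\int_0^Lh_*^2\,dx$.
\item There are $c,C>0$ such that
$$
c\,|t|^{q_0}\le\min_xh(t,x)\le C|t|^{q}\qquad\text{for }-1\le t<0 .
$$
Here $q=2p/(p+2)$, while $q_0=2$ in case {\rm(I)} and $q_0=q$ in case {\rm(II)}.
\end{enumerate}
\end{theorem}
\begin{proof}
We take $\varepsilon_0=\gamma\delta_0^2/(9\nu^2)$ and work with \eqref{jetd}. By Corollary \ref{euler}(1), a subsequence of the solutions with final shapes $h_n$ converges, locally uniformly with all derivatives, to a smooth positive solution on $\{t<0\}$. Statement (1) follows from parts (2) and (3) of that corollary. Statement (3) follows from $h\approx w$ and \eqref{wbounds}, since $\min h_n\to0$.

For $t\le-1$, the functions $h$, $1/h$, $u$ and all their derivatives are bounded. So is the energy, and \eqref{energy} shows that $u_x$ is square integrable on $\{t\le-1\}$. Thus $u_x\to0$ uniformly as $t\to-\infty$. The momentum is zero, so $u\to0$. By interpolation, all derivatives of $u$ tend to zero too. The second equation in \eqref{jetd} then gives $h_x\to0$. Since $\int h^2dx=LR_*^2$, statement (2) follows by another interpolation.
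\end{proof}

In the three statements below, $\nu$, $\gamma$ and $L$ are arbitrary positive numbers.

\begin{corollary}\label{sets}
A set $K\subset\R/L\Z$ is the break-up set of a smooth solution of \eqref{jet} if and only if it is closed, nonempty and different from the whole circle.
\end{corollary}
\begin{proof}
Necessity was noted in the introduction. Conversely, every closed set $K$ is the zero set of a smooth function $g\ge0$. Apply Theorem \ref{main} to $h_*=g^8$.
\end{proof}

When $K$ is an arc, the whole filament thins at the same rate.

\begin{corollary}\label{filament}
Let $K$ be a closed arc of length between $0$ and $L$, both excluded. There is a smooth solution of \eqref{jet} which breaks on $K$ at $t=0$, satisfies $\min h(t)\approx t^2$, and has the following property. For every compact arc $I$ in the interior of $K$ there are $c,C>0$ such that
$$
c\,t^2\le h(t,x)\le C\,t^2\qquad\text{for all }x\in I\text{ and all small }|t| .
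$$
\end{corollary}
\begin{proof}
Let $h_*$ be smooth and positive outside $K$, and equal to $\operatorname{dist}(x,K)^8$ near $K$. It is admissible in case (I), with $b=17/8$, $\beta=5/4$ and $q_0=2$. The lower bounds are contained in Theorem \ref{main}. It suffices to prove the upper bound for the solutions of Corollary \ref{euler}, when $\tau=-t$ is small and $n$ is large depending on $\tau$. We may assume that $|I|>0$.

Let $\lambda_0$ be so small that $\{h_*\le\lambda_0\}$ is an arc on which $h_*=\operatorname{dist}(x,K)^8$. Put $\lambda=(A\tau^4)^{1/b}$, with $A$ to be chosen, and suppose that $h_n=h_*$ wherever $h_n\ge\lambda$, as is the case for large $n$. By \eqref{layer}, the labels with $\lambda\le H\le\lambda_0$ occupy at time $t$ a length
$$
\int_{\{\lambda\le H\le\lambda_0\}}v\,dm\lesssim\int_{\{\lambda\le h_*\le\lambda_0\}}\big(1+\tau h_*^{2-5b/4}\big)dx\lesssim\lambda_0^{1/8}+\tau\lambda^{-b/4}=\lambda_0^{1/8}+A^{-1/4}.
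$$
We fix $\lambda_0$ and $A$ so that this length is less than the distance from $I$ to the complement of $K$.

For small $\tau$ and large $n$, the particles with $H\ge\lambda_0$ lie outside $K$ at time $t$. Indeed, their radius exceeds $\lambda_0/2$ by \eqref{hH}, whereas $h\lesssim n^{-1}+\tau^{1/4}$ on $K$ by Corollary \ref{euler}(3). Each label in $\{\lambda\le H\le\lambda_0\}$ is joined within that set to a label with $H=\lambda_0$. So no particle with $H\ge\lambda$ is in $I$ at time $t$.

Therefore $I$ is occupied by labels from the arc $J=\{H<\lambda\}$. For large $n$ we have $|J|\lesssim\lambda^b+n^{-2}\lesssim\tau^4$. Since $\int_Jv\,dm\ge|I|$ and $h\approx w$, there is a label in $J$ at which $w\lesssim\tau^2$. By \eqref{LY}, $w^{3/2}\lesssim\tau^3+|J|/\tau\lesssim\tau^3$ on all of $J$. Hence $h\lesssim\tau^2$ on $I$.
\end{proof}

\begin{corollary}\label{rates}
For every $q\in(1,2]$ there is a smooth solution of \eqref{jet} with $\min h(t)\approx|t|^q$ as $t\to0^-$. If $q<2$, it can be chosen to break at exactly one point. No smooth solution obeys such a law with $0<q<1$.
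\end{corollary}
\begin{proof}
For $1<q<2$, apply Theorem \ref{main} to $h_*=|\sin(\pi x/L)|^p$ in case (II), with $p=2q/(2-q)>2$. The case $q=2$ is Corollary \ref{filament}. The last assertion follows from Proposition \ref{criterion}.
\end{proof}

\begin{remark}
Our solutions are selected by a condition at the final time, and we prove nothing about their stability. They are compatible with the expectation that typical data follow the similarity solution of \cite{E93}. The construction does not cover the linear rate $q=1$, and we do not know whether rates with $q>2$ occur. The axial curvature $h_{xx}$, which is neglected in \eqref{jet}, stays bounded while $1/h$ blows up. Nevertheless, our proof does not apply to the variant of the model that retains the full mean curvature.
\end{remark}

\section{Appendix: classical linear estimates}\label{app}

\subsection{Kato's inequality}

\begin{lemma}\label{kato}
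Let $J$ be a circle or a bounded open interval. Let $\zeta,\eta\in C^2((\tau_1,\tau_2)\times J)$ satisfy $\{\zeta>0\}=\{\eta>0\}$ and $\zeta_{\tau\tau}+\eta_{mm}\ge0$. If $J$ is an interval, assume that $\{\zeta>0\}$ stays away from its endpoints. Then $\tau\mapsto\int_J\zeta_+\,dm$ is convex.
\end{lemma}
\begin{proof}
Kato's inequality \cite{Kato}, used in each variable separately, gives
$$
(\zeta_+)_{\tau\tau}\ge\mathbf 1_{\{\zeta>0\}}\zeta_{\tau\tau},\qquad(\eta_+)_{mm}\ge\mathbf 1_{\{\eta>0\}}\eta_{mm}
$$
in the sense of distributions. Add the two inequalities and integrate in $m$.
\end{proof}

\subsection{Elliptic equations}\label{appell}

Let $B_\varrho$ be the square $(-\varrho,\varrho)^2$, or its intersection with a half plane $\{\tau\ge\tau_1\}$, where $\tau_1\le0$. Let $\zeta$ be a smooth solution of
$$
(a_1\zeta_\tau)_\tau+(a_2\zeta_m)_m=\eta\quad\text{in }B_\varrho,\qquad A^{-1}\le a_i\le A,
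$$
with $\zeta=\zeta_0$ on the side $\{\tau=\tau_1\}$ if that side is present. The estimates of De Giorgi--Nash and Schauder \cite[Chapters 6 and 8]{GT} give an exponent $s=s(A)\in(0,1)$ such that
$$
\|\zeta\|_{C^{k,s}(B_{\varrho/2})}\le C\big(\|\zeta\|_{L^2(B_\varrho)}+\|\eta\|_{C^k(B_\varrho)}+\|\zeta_0\|_{C^{k+1}}\big),\qquad k\ge0 .
$$
The constant depends on $A$, $\varrho$, $k$ and, only if $k\ge1$, on the $C^{k-1,s}$ norms of the $a_i$.

Apply this to $(2w^{-3}w_\tau)_\tau+w_{mm}=0$ and iterate on shrinking squares. Positive upper and lower bounds on $w$, together with bounds on the boundary datum and its derivatives, then control every derivative of $w$ at the origin. On a finite cylinder with smooth positive Dirichlet data this equation has a smooth solution, lying between the extreme values of the data. To obtain it, one freezes the coefficient $2w^{-3}$ and uses the maximum principle, the H\"older estimate and Schauder's fixed point theorem \cite[Chapter 11]{GT}.

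\subsection{Parabolic equations}

A uniformly parabolic linear equation on the circle, with coefficients and source in the parabolic H\"older class of order $k+s$ and a smooth initial datum, has a unique solution. It belongs to the class of order $k+2+s$ and satisfies the corresponding estimate \cite[Chapter IV]{LSU}. With a semilinear term that is smooth in the unknown, the solution exists as long as it remains bounded. We also need Kruzhkov's interior gradient estimate in one space variable, which requires no continuity of the coefficient \cite{Kru}.

\begin{theorem}\label{kruzhkov}
Let $\zeta$ be smooth on $[-\varrho,0]\times[-\varrho,\varrho]$. Assume that
$$
|\zeta|\le A,\qquad|\zeta_t-a_1\zeta_{mm}|\le A(1+|\zeta_m|),\qquad A^{-1}\le a_1(t,m)\le A .
$$
Then $|\zeta_m(0,0)|\le C(A,\varrho)$.
\end{theorem}

\end{document}
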